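\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\euc}{\mathbb{E}}
\newcommand{\Rips}{{\mathcal R}}
\newcommand{\Shadow}{{\mathcal S}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\mathopen|#1\mathclose|}

\begin{document}

\title{PLANAR RIPS COMPLEXES VIA NEAREST POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set of points in the Euclidean plane. The Rips
complex of $X$ projects onto a polygonal subset of the plane, its
shadow. Chambers, de Silva, Erickson, and Ghrist proved that this
projection induces an isomorphism of fundamental groups.

We give a short proof of their theorem by writing down the inverse:
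send each vertex of the shadow to a nearest point of $X$. One use of
the triangle inequality extends this assignment over the edges of the
shadow, and a second extends it over the faces. No general position
assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a finite subset of the Euclidean plane $\euc^2$. Call two
points of $X$ \df{close} if their distance is at most $1$; in
particular, every point is close to itself. The \df{Rips complex}
$\Rips$ has a simplex for each nonempty set of pairwise close points.
The \df{projection} $p\colon\Rips\to\euc^2$ sends each vertex to
itself and is affine on simplices. Its image $\Shadow$ is the
\df{shadow}.

The complex $\Rips$ can have any dimension, and $p$ need not be a
homotopy equivalence. Nevertheless, Chambers, de Silva, Erickson, and
Ghrist \cite[Theorem 3.1]{CSEG} showed that $p$ induces an isomorphism
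on $\pi_1$. Their proof lifts a path in the shadow by chaining together
Rips edges that cover it. To show that the boundary of a face lifts to
a contractible loop, they study Rips complexes on four, five, and seven
points, the last by an exhaustive analysis of minimal cycles.

Surjectivity on $\pi_1$ has since been revisited. Vakili \cite{Vakili}
proved it by induction on $X$, and Adamaszek, Frick, and Vakili
\cite{AFV} carried the induction over to $\euc^3$. Komendarczyk, Majhi,
and Mitra \cite{KMM} gave a criterion for surjectivity that applies to
other complexes with planar vertices, and used it to reconstruct
graphs. We know of no proof of injectivity for arbitrary finite
$X\subset\euc^2$ other than the original one.

The difficulty in lifting is that many simplices may cover one point of
the shadow, and the different choices have to be reconciled. We avoid
comparing them. A point $x$ of the shadow is sent to a \df{nearest
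point}, that is, a point of $X$ at minimum distance from $x$, whether
or not this is a vertex of a simplex covering $x$. The proof then has
three steps.

\begin{enumerate}
\item
The nearest points along a Rips edge all lie in one Rips simplex, which
contains that edge.
\item
Each nearest point arising inside a Rips triangle is close to two of
its three corners, and any loop through such points is contractible.
\item
Nearest points therefore define a map $q\colon\Shadow\to\Rips$.
Straight-line homotopies show that $q$ inverts $p$ on $\pi_1$.
\end{enumerate}

The first step is a known observation: Dobkin, Friedman, and Supowit
\cite{DFS} used it in bounding the lengths of paths in Delaunay graphs.
Related proximity graphs are used to compute the first persistent
homology of Rips complexes in \cite{CDT,KMRT}. The cell structure on
the shadow, and the plan of working first on its edges and then on its
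faces, come from \cite{CSEG}. What we add is the second step and the
resulting inverse map. No result of these papers is assumed below.

\section{Planar shadows and nearest points}
\label{sec:background}

As in \cite{CSEG}, we write $[AB]$ and $[ABC]$ for simplices of
$\Rips$, and $AB$ and $ABC$ for their images in the plane. The triangle
$ABC$ is closed and may be degenerate. The distance from $x$ to $y$ is
$\abs{xy}$. By Carath\'eodory's theorem, each point of $p(\sigma)$ lies
in the image of a face of $\sigma$ with at most three vertices.

\subsection{The shadow as a cell complex}

Let $\Gamma=p(\Rips^{(1)})$ be the image of the 1-skeleton. We regard
$\Gamma$ as a finite plane graph whose vertices are the points of $X$
and the points where two nonparallel segments $AB$, $CD$ coming from
Rips edges meet. Each such segment is a union of edges of $\Gamma$, and
each edge of $\Gamma$ lies in such a segment.

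We use the standard fact that every bounded face of a finite connected
plane graph is an open 2-cell, attached to the graph along a closed
walk (see, e.g., \cite{MT}).

\begin{lemma}
\label{lem:cells}
If $\Rips$ is connected, then $\Shadow$ is obtained from $\Gamma$ by
attaching 2-cells along closed walks, and each closed 2-cell lies in
$ABC$ for some Rips simplex $[ABC]$.
\end{lemma}

\begin{proof}
The graph $\Gamma$ is connected. A face of $\Gamma$ that meets
$\Shadow$ meets some such triangle $ABC$. It is connected and misses
the sides of $ABC$, so it lies inside $ABC$. Hence $\Shadow$ is the
union of $\Gamma$ and some of its bounded faces, each contained in such
a triangle.
\end{proof}

\subsection{Three lemmas}

For a Rips edge $[AB]$, consider the closed disc having $AB$ as a
diameter. The points of $X$ in this disc are pairwise close, so they
span a simplex $\Delta_{AB}$ of $\Rips$. This simplex contains $[AB]$.

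\begin{lemma}
\label{lem:edge}
Let $[AB]$ be a Rips edge, and let $V$ be a nearest point to $x\in AB$.
Then $V$ is a vertex of $\Delta_{AB}$. In particular, $V$ is close to
both $A$ and $B$.
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of $AB$. By symmetry we may assume that $x$
lies between $A$ and $m$. Then
\[
\abs{Vm}\le\abs{Vx}+\abs{xm}\le\abs{Ax}+\abs{xm}=\abs{Am}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:triangle}
Let $[ABC]$ be a Rips simplex, and let $V$ be a nearest point to
$x\in ABC$. Then $V$ is close to at least two of $A,B,C$.
\end{lemma}

\begin{proof}
If $V\in ABC$, then $V$ is close to all three, since $ABC$ has diameter
at most $1$. Otherwise the segment $xV$ meets a side of $ABC$ at some
point $y$. For every $W\in X$,
\[
\abs{Vy}=\abs{Vx}-\abs{xy}\le\abs{Wx}-\abs{xy}\le\abs{Wy}.
\]
So $V$ is also a nearest point to $y$, and by Lemma~\ref{lem:edge} it
is close to both ends of that side.
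\end{proof}

An \df{edge loop} in $\Rips$ is a cyclic sequence of vertices in which
consecutive terms are close. Repetitions are allowed.

\begin{lemma}
\label{lem:loop}
Let $[ABC]$ be a Rips simplex. If each vertex of an edge loop
$V_1V_2\cdots V_n$ is close to at least two of $A,B,C$, then the loop
is contractible in $\Rips$.
\end{lemma}

\begin{proof}
Take indices modulo $n$. Any two 2-element subsets of $\{A,B,C\}$
intersect, so some $W_i\in\{A,B,C\}$ is close to both $V_i$ and
$V_{i+1}$. The sets $\{V_i,W_i,V_{i+1}\}$ and $\{W_{i-1},V_i,W_i\}$
consist of pairwise close points, and so span simplices. Pushing across
the first family and then across the second gives free homotopies of
loops
\[
V_1V_2\cdots V_n\;\simeq\;V_1W_1V_2W_2\cdots V_nW_n
\;\simeq\;W_1W_2\cdots W_n.
\]
The last loop lies in the simplex $[ABC]$.
\end{proof}

\subsection{Mapping back via nearest points}

\begin{proposition}
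\label{prop:q}
If $\Rips$ is connected, there is a continuous map
$q\colon\Shadow\to\Rips$ that fixes each point of $X$ and satisfies
$q(AB)\subseteq\Delta_{AB}$ for every Rips edge $[AB]$.
\end{proposition}

\begin{proof}
For each vertex $x$ of $\Gamma$, let $q(x)$ be a nearest point to $x$,
breaking ties arbitrarily. This fixes each point of $X$.

Let $xy$ be an edge of $\Gamma$. For every Rips edge $[AB]$ with
$xy\subseteq AB$, Lemma~\ref{lem:edge} places both $q(x)$ and $q(y)$ in
$\Delta_{AB}$. Thus $q$ extends linearly over $xy$, and the resulting
map on $\Gamma$ satisfies $q(AB)\subseteq\Delta_{AB}$ for all $[AB]$.

By Lemma~\ref{lem:cells}, each 2-cell of $\Shadow$ is attached along a
closed walk lying in $ABC$ for some Rips simplex $[ABC]$. By
Lemma~\ref{lem:triangle}, $q$ takes this walk to an edge loop whose
vertices are each close to two of $A,B,C$. This loop is contractible by
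Lemma~\ref{lem:loop}, so $q$ extends over the cell.
\end{proof}

\section{$1$-connectivity in the plane}
\label{sec:main}

We can now prove the theorem of \cite{CSEG}.

\begin{theorem}
\label{thm:main}
For every finite set $X\subset\euc^2$, the projection
$p\colon\Rips\to\Shadow$ induces a bijection on path components and,
for every basepoint, an isomorphism
$p_*\colon\pi_1(\Rips)\to\pi_1(\Shadow)$.
\end{theorem}

\begin{proof}
Let $V$ be a nearest point to $x\in\Shadow$. Any simplex whose image
contains $x$ has a vertex close to $V$, by Carath\'eodory's theorem and
Lemmas~\ref{lem:edge} and~\ref{lem:triangle}. It therefore lies in the
component of $V$. So the finitely many components of $\Rips$ have
disjoint images. These images are compact and path-connected, and hence
are the path components of $\Shadow$.

Each component of $\Rips$ is the Rips complex of its own vertex set, so
we may now assume that $\Rips$ is connected and that the basepoint lies
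in $X$. Take $q$ from Proposition~\ref{prop:q}, and realize $\Rips$ in
$\real^X$ in the usual way.

If $z$ lies on a Rips edge $[AB]$, then $z$ and $q(p(z))$ both lie in
the simplex $\Delta_{AB}$. The straight-line homotopy from
$qp|_{\Rips^{(1)}}$ to the inclusion of $\Rips^{(1)}$ therefore stays
in $\Rips$.

If $x$ lies on the image $AB$ of a Rips edge, then $x$ and $p(q(x))$
both lie in the convex set $p(\Delta_{AB})\subseteq\Shadow$. The
straight-line homotopy from $pq|_\Gamma$ to the inclusion of $\Gamma$
therefore stays in $\Shadow$.

Both homotopies fix $X$. Every based loop in $\Rips$ or $\Shadow$ is
homotopic to one in the 1-skeleton, $\Rips^{(1)}$ or $\Gamma$
respectively. Hence $q_*p_*$ and $p_*q_*$ are identity maps.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.2]{CSEG}}]
For finite $X\subset\euc^2$, each component of $\Rips$ has free
fundamental group.
\end{corollary}

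\begin{proof}
Triangulate the planar polyhedron $\Shadow$. While any triangles
remain, one of them has an edge on the frontier of their union, and can
be collapsed through that edge. Thus $\Shadow$ collapses to a graph,
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The geometry behind Theorem~\ref{thm:main} comes down to the two
displayed inequalities in Lemmas~\ref{lem:edge} and~\ref{lem:triangle}.
We end with some comments on the scope of the argument.

\begin{enumerate}
\item
The only metric facts used are the triangle inequality, additivity of
distance along segments, and convexity of balls. The proof therefore
works for any norm on $\real^2$, with the ball of radius $\abs{AB}/2$
about the midpoint of $AB$ as the disc defining $\Delta_{AB}$.

\item
Finiteness of $X$, which is also the setting of \cite{CSEG}, cannot
simply be dropped. For $X=[0,1]\times\{0,1\}$ the shadow is a square.
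The Rips complex consists of two infinite simplices joined by
infinitely many edges that lie in no triangle, so it is not simply
connected (compare \cite[\S5.2]{CSO}).

\item
In Lemma~\ref{lem:triangle}, two cannot be raised to three. Take a
regular hexagon of radius $1/\sqrt3$, as in
\cite[Proposition 5.3]{CSEG}, and let $A,B,C$ be alternate vertices.
Each of the other three vertices is a nearest point to the center, and
is close to exactly two of $A,B,C$.

\item
Is $p_*$ injective on $\pi_1$ for finite subsets of $\euc^3$? This is
the part of a question from \cite{CSEG} left open in \cite{AFV}, and we
do not settle it. Lemmas~\ref{lem:edge} and~\ref{lem:loop} hold in
every dimension. Lemma~\ref{lem:cells} does not, since in $\euc^3$ the
images of the Rips edges no longer cut the shadow into cells.
\end{enumerate}

\end{document}
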